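# Relative decidability, PA degrees, and Goncharov's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chubb, Miller and Solomon characterized model completeness by the uniform computability of elementary diagrams from atomic diagrams. Harrison-Trainor and Tan proved the non-uniform version for complete theories. We extend their theorem to every finite number of Turing jumps, and show that it suffices to test one quantifier level in the models computable from a single PA degree. The PA degrees are exactly the degrees that suffice. We also show that the index set for Goncharov's problem, which asks which decidable theories have only decidable computable models, is $\Pi^0_2(\emptyset^{(\omega)})$-complete, even for complete theories.

## 1. Introduction

Languages are computable and theories are consistent. A structure has domain $\omega$ whenever we discuss its computability. We write $\Delta(A)$, $E_k(A)$ and $E(A)$ for its atomic, $\exists_k$ and elementary diagrams. Here $\exists_k$ and $\forall_k$ are the usual finitary prefix classes, and $\forall_0$ means quantifier-free. The structure $A$ is *$D$-computable* if $\Delta(A)\le_T D$, and *$D$-decidable* if $E(A)\le_T D$.

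A set $D$ has *PA degree over $T$* if it computes a path through every infinite $T$-computable binary tree. This implies $T\le_T D$. We omit "over $T$" when $T$ is computable.

Call a complete theory $T$ **$n$-precomplete** if there is a formula $\kappa(\bar x)$ consistent with $T$ such that, for new constants $\bar c$, every formula is equivalent modulo $T\cup\{\kappa(\bar c)\}$ to an $\exists_{n+1}$ formula. For $n=0$ this says that $T\cup\{\kappa(\bar c)\}$ is model complete.

### Previous results

Chubb, Miller and Solomon [CMS] proved that a c.e. theory is model complete if and only if one Turing functional computes $E(A)$ from $\Delta(A)$ for all its countable models. They conjectured a non-uniform analogue. Uniform versions involving jumps are studied in Kretschmer's report [K]; see also [HK].

The strongest non-uniform result is due to Harrison-Trainor and Tan [HT]:

> A complete theory $T$ is $0$-precomplete if and only if $E(A)\le_T T\oplus\Delta(A)$ for every model $A$ of $T$.

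They also show that for incomplete theories the latter property is $\boldsymbol\Pi^1_1$-complete, so completeness cannot be dropped. They highlight the following open problem.

> **Goncharov's problem.** Characterize the decidable theories all of whose computable models are decidable.

They conjecture that its index set is $\Sigma_{\omega+2}$ $m$-complete, and note that their methods do not apply to it.

### New results

**Theorem 1.** *Let $T$ be a complete theory, let $n<\omega$, and let $D$ be any set of PA degree over $T$. The following are equivalent.*

- **(a)** *$T$ is $n$-precomplete.*
- **(b)** *$E(A)\le_T T\oplus\Delta(A)^{(n)}$ for every model $A$ of $T$.*
- **(c)** *$E_{n+1}(A)\le_T D^{(n)}$ for every $D$-computable model $A$ of $T$.*

The theorem of [HT] is (a)⇔(b) for $n=0$. Even for $n=0$, the implication (c)⇒(a) is stronger, since it tests only existential diagrams and only the models below one degree. By the low basis theorem [JS], a single low set $D$ serves for all complete decidable theories and all $n$.

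The hypothesis on $D$ is optimal.

**Theorem 2.** *There is a complete decidable theory $T$ such that:*

1. *one Turing functional computes $E(A)$ from $\Delta(A)$ for every model $A$ of $T$ whose degree is not PA;*
2. *every $D$ of PA degree computes a model $A$ of $T$ with $E(A)\equiv_T D^{(\omega)}$.*

*Consequently, for each $n$, the implication (c)⇒(a) holds for all complete decidable theories if and only if $D$ has PA degree.*

Finally, we determine the complexity of Goncharov's problem.

**Theorem 3.** *The index set of the decidable theories all of whose computable models are decidable is $\Pi^0_2(\emptyset^{(\omega)})$ $m$-complete. The same holds for complete decidable theories.*

In the notation of [AK], this class is $\Pi^0_{\omega+1}$. Thus the conjecture in [HT] is false as stated, whether $\Sigma_{\omega+2}$ is read as $\Sigma^0_3(\emptyset^{(\omega)})$ or as $\Sigma^0_2(\emptyset^{(\omega)})$. However, Goncharov's property has no characterization of lower complexity than its definition, and in particular no arithmetical one.

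**Corollary 4.** *Let $I_D$ be the index set of the complete decidable theories all of whose $D$-computable models are $D$-decidable. If $D$ has PA degree, then $I_D$ is $\Sigma^0_3$. Otherwise $I_D$ is $\Pi^0_2(\emptyset^{(\omega)})$-hard.*

Sections 2–4 prove Theorem 1. The constructions in Sections 5 and 6 are independent of those sections and use a fixed infinite relational language.

## 2. An effectively saturated model

Throughout Sections 2–4, $T$ is a complete $L$-theory and $D$ has PA degree over $T$. A complete theory with a finite model is model complete, so we assume that the models of $T$ are infinite. Formulas have no parameters unless we say otherwise.

The first lemma is a form of a familiar fact about recursively saturated models; compare [MM].

**Lemma 2.1.** *There are a $D$-decidable model $M\models T$ and a total $D$-computable function with the following property. Given an index for a c.e. set of formulas $\Gamma(\bar x,\bar y)$ and a tuple $\bar a$ from $M$, the function returns a tuple $\bar b$ of length $|\bar y|$. If $\Gamma(\bar a,\bar y)$ is finitely satisfiable in $M$, then $\bar b$ realizes it.*

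We call $\bar b$ the *proposed solution* of $\Gamma(\bar a,\bar y)$.

*Proof.* For each index and each choice of $\bar x,\bar y$, let $\gamma_s(\bar x,\bar y)$ be the conjunction of the formulas in these variables enumerated before step $s$. Add new function symbols $\bar h$ and, for every $s$, the axiom
$$\forall\bar x\,\big(\exists\bar y\,\gamma_s(\bar x,\bar y)\to\gamma_s(\bar x,\bar h(\bar x))\big).$$

An $\omega$-saturated model of $T$ expands to a model of these axioms. Indeed, let $\bar h(\bar a)$ satisfy all the $\gamma_s(\bar a,\bar y)$ if each is satisfiable, and the last satisfiable one otherwise.

The enlarged theory is therefore consistent and c.e. in $T$. The completions of its Henkin extension form a nonempty $\Pi^0_1(T)$ class, so $D$ computes one. Take its Henkin model, with the functions $\bar h$. ∎

Fix this $M$ and variables $x_0,x_1,\dots$. For a tuple $\bar a$ of length $m$, write $\bar a\models\varphi$ if the free variables of $\varphi$ are among $x_0,\dots,x_{m-1}$ and $M\models\varphi(\bar a)$.

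Fix an effective list of the atomic formulas in the $x_i$. Let $\delta(\bar a)$ be the finite set of literals true of $\bar a$ whose atomic formula is among the first $|\bar a|$ in the list. Define $\bar a\le_k\bar b$ to mean that $|\bar a|\le|\bar b|$ and:

- for $k=0$, $\delta(\bar a)\subseteq\delta(\bar b)$;
- for $k\ge1$, every $\forall_k$ formula true of $\bar a$ is true of $\bar b$.

These relations are preorders, and $\le_{k+1}$ implies $\le_k$. If $\bar b$ extends $\bar a$, then $\bar a\le_k\bar b$ for all $k$. The relation $\le_0$ is $D$-computable, and the others are $\Pi^0_1(D)$.

**Lemma 2.2.** *For each $k$ there is a total $D$-computable function $\pi_k$ such that, whenever $\bar a\le_{k+1}\bar b$, the tuple $\pi_k(\bar a,\bar b)$ extends $\bar a$, has length $|\bar b|$, and satisfies $\bar b\le_k\pi_k(\bar a,\bar b)$.*

*Proof.* If $|\bar a|\ge|\bar b|$, return $\bar a$. Otherwise append to $\bar a$ the proposed solution of
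$$\{\gamma(\bar b)\to\gamma(\bar a,\bar y):\gamma\in\forall_k\},\qquad |\bar y|=|\bar b|-|\bar a|.$$
Suppose that $\bar a\le_{k+1}\bar b$ and that $\gamma\in\forall_k$ is true of $\bar b$. The $\forall_{k+1}$ formula $\forall\bar y\,\neg\gamma$ is false of $\bar b{\restriction}|\bar a|$, hence false of $\bar a$. Since $\forall_k$ is closed under conjunction up to equivalence, the displayed set is finitely satisfiable. The same argument with $\bar y$ empty covers the case $|\bar a|=|\bar b|$. ∎

## 3. A game lemma

The next lemma is a finite-level variant of Ash's metatheorem [AK], in the game form introduced by Montalbán [M]. Those theorems assume c.e. back-and-forth relations. Ours are only co-c.e., so we give a direct proof.

A *strategy* is a total $D$-computable function $G$ that assigns a tuple from $M$ to each finite sequence
$$p=((u_0,\bar b_0),\dots,(u_{s-1},\bar b_{s-1})),\qquad u_i\in\omega,\quad \bar b_i\in M^{<\omega},$$
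and assigns the empty tuple to the empty sequence.

A finite or infinite sequence $p$ is a *play* of $G$ if each $\bar b_i$ properly extends $G(p{\restriction}i)$. Its *input* is $(u_i)$. Thus an opponent extends the current tuple and supplies a number, and $G$ answers with a new tuple.

The play is *$k$-sound* if $\bar b_i\le_k G(p{\restriction}(i+1))$ for every $i<|p|$. In that case the tuples $G(p{\restriction}i)$ form a $\le_k$-chain of strictly increasing lengths. We say that $G$ is *$k$-sound on* a finite or infinite sequence $Z$ if every finite play whose input is an initial segment of $Z$ is $k$-sound.

The *limit* of an infinite $0$-sound play is $\bigcup_i\delta(G(p{\restriction}i))$. It contains exactly one of $\alpha,\neg\alpha$ for each atomic formula $\alpha$.

**Lemma 3.1.** *If $Z\in\omega^\omega$, $Z\le_T D^{(n)}$, and $G$ is $n$-sound on $Z$, then $G$ has an infinite play with input $Z$ whose limit is $D$-computable.*

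*Proof.* We use induction on $n$. For $n=0$, take any $D$-computable play with input $Z$.

**The case $n=1$.** Write $Z=\lim_w Z_w$, with the $Z_w$ uniformly $D$-computable. We construct a $D$-computable sequence of finite plays $p_t$, starting with the empty play. Each will have the following property of a play $q$:

$$(*)\qquad\text{for every } i\le|q|,\text{ some extension }\bar b\text{ of }G(q{\restriction}i)\text{ satisfies }G(q)\le_0\bar b.$$

This property is $D$-decidable because $M$ is $D$-decidable.

Given $p_t$, try $w=t,t+1,\dots$ as follows. Let $i\le|p_t|$ be the length of the longest common initial segment of $Z_w$ and the input of $p_t$. By $(*)$, find a proper extension $\bar b$ of $G(p_t{\restriction}i)$ with $G(p_t)\le_0\bar b$ and $|\bar b|>|G(p_t)|$. Put
$$q=(p_t{\restriction}i)^\frown(Z_w(i),\bar b).$$
If $\bar b\le_0G(q)$ and $q$ satisfies $(*)$, set $p_{t+1}=q$. Otherwise try the next $w$.

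For large $w$, the input of $q$ is an initial segment of $Z$, so $q$ is $1$-sound. It then passes both tests, the second by Lemma 2.2. Hence $p_{t+1}$ is defined. The tuples $G(p_t)$ form a $D$-computable $\le_0$-chain of increasing lengths, so $\Lambda=\bigcup_t\delta(G(p_t))$ is $D$-computable.

Fix $j$, and take $t$ so large that $Z_w{\restriction}j=Z{\restriction}j$ for all $w\ge t$. From then on, each step increases the agreement between the input of the play and $Z$ until it reaches length $j$. Afterwards the first $j$ entries of the play never change. So the $p_t$ converge to an infinite play $p$ with input $Z$.

Every finite initial segment of $p$ is one of the $p_t$: consider the last time its final entry was set. Hence the limit of $p$ is contained in $\Lambda$. Both sets contain exactly one of $\alpha,\neg\alpha$ for every atomic $\alpha$, so they are equal.

**The case $n\ge2$.** The set of finite strings on which $G$ is $n$-sound is $\Pi^0_1(D)$, hence computable from $D^{(n-1)}$. It is closed under initial segments and contains every $Z{\restriction}j$. There is therefore a $D^{(n-1)}$-computable sequence of strings $\tau_t$ in this set such that:

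- $\tau_0$ is empty;
- $\tau_{t+1}=(\tau_t{\restriction}i_t)^\frown v_t$ for some $i_t\le|\tau_t|$ and $v_t\in\omega$;
- each $Z{\restriction}j$ is an initial segment of almost all $\tau_t$.

To obtain it, take a limit approximation $Z_t$ to $Z$, and cut $Z_t{\restriction}t$ back to its longest initial segment in the set. Discard the finitely many empty terms and put the empty string first. Between consecutive terms, insert the missing initial segments of the later term that properly extend their common part.

Define a strategy $G^*$ that reads its inputs as strings $\tau_1,\tau_2,\dots$. It starts with $p_0$ empty. On receiving $(\tau_{t+1},\bar b_t)$, it computes
$$\bar b'_t=\pi_{n-1}\big(G(p_t{\restriction}i_t),\bar b_t\big),\qquad p_{t+1}=(p_t{\restriction}i_t)^\frown(v_t,\bar b'_t),$$
and returns $G(p_{t+1})$. If the strings received do not have the form in the second item above, it returns the empty tuple. Thus $G^*$ is total and $D$-computable.

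Consider a play of $G^*$ on the intended input $Z^*=(\tau_{t+1})_t$. Suppose inductively that $p_t$ is a play of $G$ with input $\tau_t$. It is $n$-sound, so $G(p_t{\restriction}i_t)\le_n\bar b_t$, and $\bar b_t$ is strictly longer than $G(p_t{\restriction}i_t)$. By Lemma 2.2, $p_{t+1}$ is a play of $G$ with input $\tau_{t+1}$, and
$$\bar b_t\le_{n-1}\bar b'_t\le_nG(p_{t+1}).$$
Hence $G^*$ is $(n-1)$-sound on $Z^*$.

By induction, $G^*$ has an infinite play with input $Z^*$ and $D$-computable limit. Since $i_t\to\infty$, the associated $p_t$ converge to a play $p$ of $G$ with input $Z$. As before, every finite initial segment of $p$ is some $p_t$, so the two plays have the same limit. ∎

## 4. Proof of Theorem 1

For (a)⇒(b), fix a realization of $\kappa$ in $A$. Using $T$, find $\exists_{n+1}$ equivalents over this tuple for a given formula and for its negation. Since $E_{n+1}(A)$ is c.e. in $\Delta(A)^{(n)}$, we can determine which one holds. The implication (b)⇒(c) follows from $T\le_TD$.

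For the rest of this section, **assume that $T$ is not $n$-precomplete**. We construct a counterexample to (c).

### 4.1. Traps

We need $\forall_{n+1}$ statements that we can keep true indefinitely, but can later falsify while preserving earlier commitments.

**Lemma 4.1.** *There are a class $\mathcal C$ and a total $D$-computable function $\operatorname{trap}(j,\bar a)=(\bar b,\chi,\sigma)$ as follows. The class $\mathcal C$ consists either of all $L$-formulas or of all formulas with parameters from $M$, with free variables among the $x_i$. Moreover:*

1. *$\bar b$ extends $\bar a$, $\chi\in\mathcal C$, $\sigma$ is a $\forall_{n+1}$ $L$-formula, $\bar b\models\chi\wedge\sigma$, and $\chi$ implies $\sigma$ in $M$.*
2. *For every $\varphi\in\mathcal C$ there is $j$ such that $(\varphi,j)$ is good.*

*Here $(\varphi,j)$ is **good** if the following holds. Whenever $\bar a\models\varphi$, $\operatorname{trap}(j,\bar a)=(\bar b,\chi,\sigma)$, $|\bar d|\ge|\bar b|$, and $\bar d\models\varphi\wedge\chi\wedge\gamma$ for a $\forall_n$ $L$-formula $\gamma$, the formula $\varphi\wedge\gamma\wedge\neg\sigma$ is satisfiable in $M$.*

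*Proof.* In defining $\operatorname{trap}(j,\bar a)$, let $\bar x$ denote the first $|\bar a|$ of the variables $x_i$, and let $\bar y$ denote the next block of the appropriate length.

**Case 1: some $\forall_{n+1}$ formula $\psi(\bar y)$ is not equivalent in $M$ to any $\exists_{n+1}$ formula with parameters.**

Let $\mathcal C$ allow parameters. We use a tuple that is free over $\bar a$, as in the arguments of Ash–Nerode and Barker (see [AK]). Consider
$$\{\psi(\bar y)\}\cup\Big\{\theta(\bar a,\bar y)\to\exists\bar y'\big(\theta(\bar a,\bar y')\wedge\neg\psi(\bar y')\big):\theta\in\exists_{n+1}\Big\}.$$
This set is finitely satisfiable. Otherwise finitely many formulas $\theta(\bar a,\bar y)$, each implying $\psi$, would cover $\psi$, and their disjunction would define it. Let $\bar c$ be the proposed solution, and put
$$\operatorname{trap}(j,\bar a)=(\bar a\bar c,\ \ \bar x\bar y=\bar a\bar c,\ \ \psi(\bar y)).$$

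Every pair $(\varphi,j)$ is good. Indeed, a tuple $\bar d$ as in the definition has the form $\bar a\bar c\bar e$. The $\exists_{n+1}$ formula $\exists\bar z\,\gamma(\bar a,\bar y,\bar z)$ holds of $\bar c$, hence of some $\bar c'$ satisfying $\neg\psi$. So some tuple $\bar a\bar c'\bar e'$ satisfies $\gamma\wedge\neg\sigma$. It satisfies $\varphi$ because $\bar a$ does.

**Case 2: every $\forall_{n+1}$ formula is equivalent in $M$ to an $\exists_{n+1}$ formula with parameters.**

The sets that are $\exists_{n+1}$-definable with parameters are now closed under complement, as well as under union and projection. So they include all definable sets.

Let $\mathcal C$ allow no parameters. List the $\forall_{n+1}$ formulas as $\psi_j(\bar z)$. Using $D$, search for an $\exists_{n+1}$ formula $\theta_j(\bar y,\bar z)$ and a tuple $\bar c_j$ satisfying
$$\chi_j(\bar y):=\forall\bar z\,\big(\theta_j(\bar y,\bar z)\leftrightarrow\psi_j(\bar z)\big).$$
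Let $\sigma_j(\bar y)$ be a $\forall_{n+1}$ prenex form of $\forall\bar z\,(\theta_j(\bar y,\bar z)\to\psi_j(\bar z))$. Put
$$\operatorname{trap}(j,\bar a)=(\bar a\bar c_j,\ \chi_j(\bar y),\ \sigma_j(\bar y)).$$

Clause 1 is clear. For clause 2 we adapt the final calculation of [HT, §2]. Suppose that for some $\varphi$ no pair $(\varphi,j)$ is good. For each $j$, take $\bar a,\bar d,\gamma$ witnessing this. Let $\bar v$ be the first $|\bar d|$ variables, which include $\bar y$. Then
$$M\models\forall\bar z\,\Big(\psi_j(\bar z)\leftrightarrow\exists\bar v\,\big(\varphi\wedge\gamma\wedge\theta_j(\bar y,\bar z)\big)\Big).\tag{1}$$
The forward implication is witnessed by $\bar d$, which satisfies $\varphi\wedge\gamma\wedge\chi_j$. The reverse implication holds because $\varphi\wedge\gamma$ implies $\sigma_j$. The sentence in (1) has no parameters, so it belongs to $T$.

Choose an $\exists_{n+1}$ formula $\rho$ for which
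$$\kappa(\bar w):=\forall\bar x\,\big(\varphi(\bar x)\leftrightarrow\rho(\bar w,\bar x)\big)$$
is satisfiable in $M$. Work modulo $T\cup\{\kappa(\bar c)\}$, with $\bar c$ new constants. Replacing $\varphi$ by $\rho(\bar c,\bar x)$ in (1) gives an $\exists_{n+1}$ equivalent for every $\forall_{n+1}$ $L$-formula. Substituting constants for variables gives the same for every $\forall_{n+1}$ $L(\bar c)$-formula. By induction on formulas, every formula has an $\exists_{n+1}$ equivalent. Thus $T$ is $n$-precomplete, a contradiction. ∎

### 4.2. The strategy

Goodness is a $\Pi^0_1(D)$ property. If $n\ge1$, call a pair *approved* when it is good. If $n=0$, call every pair approved. In both cases the set of approved pairs is $D^{(n)}$-computable.

Let $W_e$ list the sets c.e. in $D^{(n)}$. Let $Z(s)$ code the finite approximations $W_{e,s}$ for $e\le s$, together with the set of approved pairs with code at most $s$. Then $Z\le_TD^{(n)}$. The strategy reads its $s$th input as data of this kind, whether or not the data are correct.

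List the $L$-formulas with free variables among the $x_i$ as $\eta_e$. We use the priority order $H_0,R_0,H_1,R_1,\dots$ on the following requirements.

- $H_e$: decide $\eta_e$, and supply a witness if it is true and begins with $\exists$.
- $R_e$: make the set of true $\forall_{n+1}$ formulas differ from $W_e$.

The strategy keeps *records* for a finite initial segment of this list. Each record contains a *restraint* from $\mathcal C$, and the current tuple satisfies all restraints. A record for $R_e$ also contains a counter $j$, a formula $\sigma$, and a status, either *waiting* or *done*. For such a record, let $\varphi$ be the conjunction of all earlier restraints.

To *set trap $j$* at a tuple $\bar d$, compute $\operatorname{trap}(j,\bar d)=(\bar b,\chi,\sigma)$. Record $j$ and $\sigma$, with restraint $\chi$ and status waiting, and return $\bar b$.

A waiting $R_e$ *needs attention* at step $s$ if the input reports $\sigma\in W_e$ and the code of $(\varphi,j)$ is at most $s$. On receiving the opponent's tuple $\bar d$ at step $s$, act as follows.

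**If no requirement needs attention,** create a record for the first requirement without one.

- For $R_e$, set trap $0$ at $\bar d$.
- For $H_e$, extend $\bar d$ to cover the free variables of $\eta_e$. Take as restraint whichever of $\eta_e,\neg\eta_e$ is true. If $\eta_e=\exists y\,\eta(y)$ is true, append a witness in a new position $i$ and conjoin $\eta(x_i)$ to the restraint. Return the resulting tuple.

**Otherwise,** take the first $R_e$ that needs attention and delete all later records. Compute the proposed solution $\bar d'$ of
$$\{\varphi\wedge\neg\sigma\}\cup\{\gamma(\bar d)\to\gamma(\bar x):\gamma\in\forall_n\},\qquad \bar x=(x_0,\dots,x_{|\bar d|-1}).\tag{2}$$
Test whether the input approves $(\varphi,j)$, whether $\bar d\le_0\bar d'$, and whether $\bar d'\models\varphi\wedge\neg\sigma$.

- If all three tests succeed, replace the restraint of $R_e$ by $\neg\sigma$, mark it done, and return $\bar d'$.
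- If not, replace its record by setting trap $j+1$ at $\bar d$.

On any input, these operations terminate and are $D$-computable. They never shorten the tuple, and they leave all recorded restraints true. On sequences that are not plays, return the empty tuple. This defines a strategy $G$.

A record is deleted whenever an earlier one changes, so its formula $\varphi$ is constant throughout its life. Its current trap was set at a tuple satisfying $\varphi$, and while it waits, the current tuple satisfies $\varphi\wedge\chi$. If $(\varphi,j)$ is good, the set (2) is therefore finitely satisfiable. Hence:
$$\text{if }(\varphi,j)\text{ is good, then }\bar d\le_n\bar d'\text{ and }\bar d'\models\varphi\wedge\neg\sigma.\tag{3}$$

It follows that $G$ is $n$-sound on $Z$. The only moves that need not be extensions are those returning $\bar d'$. For $n=0$ their soundness is tested directly. For $n\ge1$ it follows from approval and (3).

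### 4.3. Verification

By Lemma 3.1, fix an infinite play of $G$ with input $Z$ and $D$-computable limit.

We claim that every requirement eventually has a permanent record. Suppose all earlier records have become permanent. The requirement then has a record from some step on, and this record is never deleted. A record for $H_e$ never changes. For $R_e$, the formula $\varphi$ is now fixed. By (3), the counter cannot pass the least $j$ for which $(\varphi,j)$ is good. So the record changes only finitely often, proving the claim.

Let $\Theta$ be the set of $L$-formulas true of all sufficiently late outputs of $G$. It contains $T$ and is finitely satisfiable. By the requirements $H_e$, it is complete and has witnesses among the $x_i$. Its Henkin model is thus a model $A=\{a_i:i\in\omega\}$ of $T$ in which $(a_i)_i$ satisfies exactly the formulas in $\Theta$.

The literals in $\Theta$, including equalities, form the limit of the play and so are $D$-computable. Choose least representatives for equality and renumber them. This gives a $D$-computable presentation of $A$ in which $i\mapsto a_i$ is $D$-computable.

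Consider the permanent record of $R_e$. If it is done, then $\sigma\in W_e$ and $\neg\sigma\in\Theta$. If it is waiting, then $\sigma\in\Theta$, because its restraint implies $\sigma$. In this case $\sigma\notin W_e$, since otherwise $R_e$ would act again.

Thus $\Theta\cap\forall_{n+1}\ne W_e$ for every $e$. It follows that $E_{n+1}(A)\not\le_TD^{(n)}$, so (c) fails. This proves Theorem 1. ∎

## 5. Hiding a c.e. theory in a complete decidable theory

Let $L_0$ consist of a binary relation $F$ and unary relations $U$, $C$, $N_m$ and $V_j$, for $m,j\in\omega$. Let $T_0$ be the $L_0$-theory whose only axiom says that $F$ is the graph of a total function.

We use Rabin's theorem that *satisfiability is decidable for first-order sentences with equality, one unary function symbol, and arbitrarily many unary predicates* ([R]; see also [BGG, Chapter 7]). In particular, $T_0$ is decidable.

**Lemma 5.1.** *Let $S=T_0\cup\{\lambda_k:k\in\omega\}$, where $(\lambda_k)$ is a computable sequence of $L_0$-sentences; $S$ may be inconsistent. Uniformly in this sequence, one can compute a decision procedure for a complete theory $S^*$ with infinite models. Its language is a fixed relational extension of $L_0$, with a symbol $\sim$ for an equivalence relation, and:*

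1. *One Turing functional computes $E(A)$ from $\Delta(A)$ for every $A\models S^*$ in which no $\sim$-class is a model of $S$.*
2. *For every $B\models S$ with domain $\omega$ there is $A\models S^*$ with $\Delta(A)\le_T\Delta(B)$ and $E(B)\le_TE(A)$.*

*Proof.* For every $k$ and every $L_0$-formula $\varphi(\bar x)$, with $\bar x$ a nonempty list of variables, add a relation symbol $P_{k,\varphi}$. Extend $T_0$ to a theory $T_1$ in this language $L_1$ by the definitions
$$P_{k,\varphi}(\bar x)\leftrightarrow\big(\neg\lambda_k\wedge\varphi(\bar x)\big).$$
Every $L_1$-formula translates effectively into an $L_0$-formula, so $T_1$ is decidable. If $\lambda_k$ fails in a model of $T_1$, then the relations $P_{k,\varphi}$ display its whole elementary diagram. If every $\lambda_k$ holds, then all the new relations are empty.

Let $S^*$ have the following axioms:

- $\sim$ is an equivalence relation, and each $L_1$-relation holds only of tuples lying in a single class;
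- every class is a model of $T_1$;
- every $L_1$-sentence consistent with $T_1$ holds in infinitely many classes.

These are c.e. first-order schemes, because $T_1$ is decidable. A suitable disjoint union of models of $T_1$ satisfies them.

For an $L_1$-formula $\varphi(\bar x)$ with $\bar x$ nonempty, let $\varphi^\sim(\bar x)$ say that $\bar x$ lies in one class and satisfies $\varphi$ in that class. Call these formulas *local*. Every atomic formula, including $x\sim y$, is equivalent to a local one.

Take two $\omega$-saturated models of $S^*$. We show that the pairs of tuples $\bar a,\bar b$ satisfying the same local formulas form a back-and-forth system. Let $a'$ be a further element of the first model.

- Suppose the class of $a'$ meets $\bar a$ in a nonempty subtuple $\bar a_0$, corresponding to $\bar b_0$. Whenever $\varphi^\sim(\bar a_0,a')$ holds, so does $(\exists y\,\varphi)^\sim(\bar b_0)$. Saturation gives a matching $b'$ in the class of $\bar b_0$.
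- Suppose the class of $a'$ misses $\bar a$. Whenever $\varphi^\sim(a')$ holds, $\exists y\,\varphi$ is consistent with $T_1$, so it holds in infinitely many classes of the second model. Saturation gives a matching $b'$ in a class missing $\bar b$.

The other direction is symmetric, and the system includes the pair of empty tuples. Hence $S^*$ is complete. By compactness, every formula is equivalent to a Boolean combination of local formulas, as in the Feferman–Vaught theorem. Searching for proofs decides $S^*$ and finds these Boolean combinations, uniformly in $(\lambda_k)$.

For clause 1 it now suffices to decide local formulas. Given a tuple lying in the class of an element $a$, search for $k$ such that $P_{k,\,x=x}(a)$ holds. Such a $k$ exists because the class is not a model of $S$. Translate the given $L_1$-formula into an $L_0$-formula $\varphi$, and read its truth value from $P_{k,\varphi}$.

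For clause 2, take a computable model of the decidable theory $S^*$. Adjoin $B$ as one more class, with all the $P_{k,\varphi}$ empty on it. The result $A$ is a $\Delta(B)$-computable model of $S^*$. Relativizing quantifiers to the new class gives $E(B)\le_TE(A)$. ∎

## 6. Sharpness and Goncharov's problem

We need two further ingredients.

**Separating sets.** For $i=0,1$, let $K_i$ be the set of $e$ such that the $e$th program on input $e$ halts with output $i$. Let $K_{i,s}$ be increasing computable finite approximations to $K_i$. Call $Y$ *separating* if $K_1\subseteq Y$ and $K_0\cap Y=\emptyset$. We use the standard fact that a set has PA degree if and only if it computes a separating set (see [JS]).

**Arithmetic in a tree.** For a set $D$, define a $D$-computable structure $\mathcal N_D$ in the language $\{F,U\}\cup\{N_m:m\in\omega\}$. Its domain is $\omega^{<\omega}$, identified computably with $\omega$.

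- $F(x,y)$ says that $y$ is the parent of $x$. The root is its own parent.
- $N_m=\{m\}$.
- $U$ holds of $\langle e,m_1,\dots,m_r\rangle$ exactly when $e$ codes a prenex sentence $Q_1y_1\cdots Q_ry_r\,\theta(\bar y)$, with $\theta$ quantifier-free, and $(\mathbb N,0,1,+,\times,D)\models\theta(\bar m)$.

For such a sentence $\alpha$ with code $e$, let $\widehat\alpha$ be
$$\exists z_0\,\Big(N_{\langle e\rangle}(z_0)\wedge(Q_1z_1:F(z_1,z_0))\cdots(Q_rz_r:F(z_r,z_{r-1}))\ U(z_r)\Big).$$
Each restricted quantifier ranges over the children of the preceding node. Hence
$$(\mathbb N,0,1,+,\times,D)\models\alpha\iff\mathcal N_D\models\widehat\alpha.\tag{4}$$
In particular, $D^{(\omega)}\le_T\operatorname{Th}(\mathcal N_D)$. Write $\mathcal N=\mathcal N_\emptyset$.

### Proof of Theorem 2

Let $S$ extend $T_0$ by the axioms $\forall x\,V_j(x)$ for $j\in K_1$ and $\forall x\,\neg V_j(x)$ for $j\in K_0$. Put $T=S^*$.

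If a class of $A\models T$ satisfies $S$, then for any $a$ in that class, $\{j:A\models V_j(a)\}$ is a separating set computable from $\Delta(A)$. So a model of non-PA degree has no such class. Lemma 5.1(1) gives clause 1.

If $D$ has PA degree, choose a separating set $Y\le_TD$. Expand $\mathcal N_D$ by taking $V_j$ to be the whole domain for $j\in Y$ and empty otherwise, with $C$ empty. This is a $D$-computable model of $S$. By Lemma 5.1(2), there is a $D$-computable $A\models T$ with $D^{(\omega)}\le_TE(A)$. The reverse reduction holds for every $D$-computable structure. This gives clause 2.

By clause 2 and (a)⇒(b), $T$ is not $n$-precomplete for any $n$. By clause 1, it satisfies (c) for every $n$ and every non-PA set $D$. Together with Theorem 1, this proves the last assertion. ∎

### Proof of Theorem 3

**Upper bound.** It is arithmetical to say that an index gives a decidable theory, a complete decidable theory, or a computable structure $A_i$. Finite computable structures are decidable and can be ignored.

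The statement "$A_i$ is decidable" is also arithmetical. It says that some total computable function agrees with $\Delta(A_i)$ on atomic sentences and satisfies Tarski's clauses for the connectives and quantifiers. The relation $A_i\models\alpha$ is computable from $\emptyset^{(\omega)}$, uniformly in $i$ and $\alpha$.

Every computable model of $T$ is decidable exactly when
$$\forall i\ \big[\,i\text{ is not an index of a structure}\ \vee\ A_i\text{ is decidable}\ \vee\ \exists\alpha\in T\ (A_i\not\models\alpha)\,\big].$$
This condition is $\Pi^0_2(\emptyset^{(\omega)})$.

**Lower bound.** Let $X$ be a $\Pi^0_2(\emptyset^{(\omega)})$ set. We first find a computable family of prenex arithmetical sentences $\alpha_{e,m,k}$ such that
$$e\notin X\iff\exists m\ \forall k\ (\mathbb N\models\alpha_{e,m,k}).\tag{5}$$

Let $\mathrm{TA}\equiv_T\emptyset^{(\omega)}$ be the characteristic function of true arithmetic. There is a functional $\Phi$ such that $e\notin X$ if and only if $\Phi^{\mathrm{TA}}(e,m)$ diverges for some $m$. Let $\rho_k$ be the $k$th binary string. The assertion that $\rho_k$ is not an initial segment of $\mathrm{TA}$ is a finite Boolean combination of arithmetical sentences. Let $\alpha_{e,m,k}$ be a prenex form of this assertion if $\Phi^{\rho_k}(e,m)$ halts within $|\rho_k|$ steps, and let it be $0=0$ otherwise. This gives (5).

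Let $S_e$ extend $T_0$ by the following uniformly c.e. axioms.

1. The $N_m$ are pairwise disjoint singletons. On the elements they name, $F$ and $U$ agree with $\mathcal N$.
2. For every $s$,
$$\forall x\,\Big(\bigvee_{m<s}N_m(x)\vee V_j(x)\Big)\quad(j\in K_{1,s}),\qquad\forall x\,\Big(\bigvee_{m<s}N_m(x)\vee\neg V_j(x)\Big)\quad(j\in K_{0,s}).$$
3. $\exists x\,C(x)$.
4. $\big(\exists x\,(C(x)\wedge N_m(x))\big)\to\widehat\alpha_{e,m,k}$, for all $m,k$.

The second scheme uses the idea of Tennenbaum's theorem: every unnamed element codes a separating set. By Lemma 5.1, we can compute from $e$ an index for the complete decidable theory $S_e^*$.

*Suppose $e\in X$.* We claim that every model of $S_e$ has an unnamed element. Otherwise, by scheme 1, its reduct is isomorphic to $\mathcal N$. By axiom 3 and scheme 4, there is $m$ such that $\mathcal N\models\widehat\alpha_{e,m,k}$ for all $k$. This contradicts (4) and (5).

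For an unnamed element $a$, scheme 2 makes $\{j:V_j(a)\}$ separating. Thus a model of $S_e^*$ of non-PA degree has no class satisfying $S_e$. By Lemma 5.1(1),
$$e\in X\implies E(A)\le_T\Delta(A)\text{ for every }A\models S_e^*\text{ of non-PA degree}.\tag{6}$$

*Suppose $e\notin X$,* and let $m$ witness (5). Expand $\mathcal N$ by
$$C=\{m\},\qquad V_j=\{t:j\in K_{1,t}\}.$$
This structure is computable. It satisfies scheme 2 because the sets $K_{1,t}$ increase and are disjoint from $K_0$. It satisfies scheme 4 by (4) and the choice of $m$, and the remaining axioms are immediate. Its theory computes $\emptyset^{(\omega)}$. By Lemma 5.1(2),
$$e\notin X\implies S_e^*\text{ has a computable model }A\text{ with }E(A)\equiv_T\emptyset^{(\omega)}.\tag{7}$$

Computable sets do not have PA degree. So (6) and (7) show that $e\in X$ exactly when every computable model of $S_e^*$ is decidable. Since $S_e^*$ is always complete, this reduces $X$ to both index sets in Theorem 3. ∎

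### Proof of Corollary 4

If $D$ has PA degree, Theorem 1 identifies $I_D$ with the index set of the $0$-precomplete decidable theories. Being an index of a complete decidable theory is $\Pi^0_2$. Precompleteness says that there is a consistent $\kappa$ such that every formula has an existential equivalent modulo $T\cup\{\kappa(\bar c)\}$. This is $\Sigma^0_3$.

If $D$ does not have PA degree, then no $D$-computable model has PA degree, and $\emptyset^{(\omega)}\not\le_TD$. So by (6) and (7), the map $e\mapsto S_e^*$ reduces $X$ to $I_D$. ∎
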